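\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Lop}{\mathrm{L}}
\newcommand{\Dop}{\mathrm{D}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\sgn}{\operatorname{sign}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Sparse Splines Are Order-Optimal Estimators\\ of Generalized L\'evy Processes}
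\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smoothing spline is the minimum-mean-square-error (MMSE) estimator of the Gaussian process that is whitened by its regularization operator. We prove a counterpart of this correspondence, up to a constant factor, for every L\'evy white noise $w$. Let $\Lop s=w$ on the unit cube of $\R^d$, with $\Lop$ elliptic of order $\gamma>d/2$, and let $s$ be observed in white Gaussian noise of level $\sigma$. We show that the MMSE is of order $\sigma^2N$, where $N$ solves an explicit scalar equation, as soon as $N\ge1$. This error is attained by one $\Lop$-spline with free knots, whose penalty does not depend on the law of $w$. The constants depend on $\Lop$ alone, and there is neither a logarithmic loss nor a moment condition. We also determine when convex regularization suffices. For a noise of finite variance, the smoothing spline has the optimal rate if and only if the noise has a Gaussian component. For periodic symmetric $\alpha$-stable processes, generalized total variation is optimal up to a constant if $\alpha>(\gamma-d)/(2\gamma-d)$. Otherwise, its mean-square error is infinite for every fixed regularization parameter.
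\end{abstract}

\tableofcontents

\section{Introduction}
A differential operator $\Lop$ defines both a family of splines and a family of random processes, the solutions of $\Lop s=w$ with $w$ a white noise. When $w$ is Gaussian, the two are tied by an optimality theorem: the minimizer of a least-squares criterion penalized by $\|\Lop f\|^2_{L_2}$ is the minimum-mean-square-error (MMSE) estimator of $s$. This goes back to Kimeldorf and Wahba \cite{KW}. Unser \cite{Unser} has recently given it a very general form, which covers generalized functions and operators with a null space.

Both families have a sparse version. On the stochastic side, $w$ is replaced by a L\'evy white noise, which gives the sparse processes of Unser and Tafti \cite{UT}. On the variational side, the energy is replaced by the generalized total variation (gTV) $\|\Lop f\|_\Ms$ or by a count of knots, which gives splines with adaptive knots \cite{MvdG,UFW}. The two versions look alike, since a process driven by a compound-Poisson noise is itself such a spline, and this resemblance is a common argument for sparse regularization.

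The missing part is the optimality theorem. The posterior mean of a sparse process has no closed form. For processes of one variable, it has been computed by message passing and by Gibbs sampling, and compared numerically with variational estimators \cite{Amini,Kamilov,Bohra}. To our knowledge, these comparisons have no general theoretical counterpart, and the order of the MMSE for a general L\'evy noise was not known even for $\Lop=\Dop$. We settle both questions for observations in white Gaussian noise, $y=s+\sigma z$, and for elliptic operators of any real order $\gamma>d/2$ in any dimension $d$. Our results are of three kinds.

\begin{enumerate}
\item \emph{The Bayes risk} (Theorem \ref{T:main}). Let $\tau^2$ and $\Pi$ be the Gaussian variance and the L\'evy measure of $w$, and let $N$ solve
\begin{align}\label{E:N}
N=\Phi\big(\sigma N^{\gamma/d-1/2}\big),\qquad \Phi(r)=\frac{\tau^2}{r^2}+\int_\R\min\Big(1,\frac{a^2}{r^2}\Big)\Pi(\mathrm{d}a).
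\end{align}
If $N\ge1$, the MMSE lies between $c\,\sigma^2N$ and $C\sigma^2N$, with constants that depend only on $\Lop$.

\item \emph{A spline that is optimal for all L\'evy laws} (Theorems \ref{T:oracle} and \ref{T:main}). Let $\widehat f$ be the least-squares $\Lop$-spline whose free knots $X$ are penalized by a multiple of $\sum_{x\in X}\log\big(\ee/(|X|\Delta_x^d)\big)$, where $\Delta_x$ is the spacing at the knot $x$. Then
\[
\E\|\widehat f-s\|^2_{L_2}\le C\,(\mmse+\sigma^2)
\]
for every L\'evy noise and every $\sigma>0$. The term $\sigma^2$ can be dropped when $N\ge1$. The estimator uses $\Lop$ and $\sigma$ only.

\item \emph{The reach of convex regularization} (Section \ref{S:convex}). For noises of finite variance, quadratic splines have the optimal rate exactly when $\tau>0$. For periodic symmetric $\alpha$-stable processes, gTV has a phase transition at
\[
\alpha_{\rm c}=\frac{\gamma-d}{2\gamma-d}.
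\]
Its error is within a constant of the MMSE for $\alpha>\alpha_{\rm c}$, and is infinite for $\alpha\le\alpha_{\rm c}$ (Theorem \ref{T:TV}).
\end{enumerate}

The closest earlier results concern compression and worst-case estimation. Aurzada and Dereich \cite{AD} determined the coding complexity of L\'evy processes in terms of $\Phi$, which is a variant of Pruitt's function, and of a logarithmic jump term. We borrow their separation of small and large jumps. The logarithmic term turns out to play no role in estimation. Fageot, Unser, and Ward \cite{FUW} obtained wavelet approximation exponents for periodic generalized L\'evy processes. In spline regression with many free knots, the minimax risk carries an unavoidable logarithm \cite{SHH}, so that worst-case bounds cannot give the order of the Bayes risk. A penalty on the logarithms of the spacings was used for change-point detection in one dimension by Verzelen et al.\ \cite{VFLR}. Our passage from a metric dimension to an oracle inequality follows Birg\'e and Massart \cite{BM,Birge}; the new step is the bound on that dimension (Proposition \ref{P:entropy}). Fast rates for total-variation estimators are classically derived from dual certificates and depend on the separation of the knots \cite{TBR,GLCS,OvdG}. We use certificates too, but the jumps of a stable noise are not separated, and this is what produces the threshold.

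Section \ref{S:prelim} sets up the model. Section \ref{S:spline} analyzes the free-knot spline for a deterministic signal, and Section \ref{S:mmse} compares it with the MMSE estimator. Section \ref{S:convex} treats the convex regularizers.

\section{Preliminaries}\label{S:prelim}

\subsection{Whitening Operators and Their Splines}
Throughout, $Q=(0,1)^d$, $\gamma>d/2$, and $H=\gamma-d/2$. Distances are taken in the maximum norm, and $tB$ is the concentric dilate of a cube $B$. The $L_2$-Sobolev space of order $\gamma$ is denoted by $W^\gamma$.

\begin{definition}[Elliptic whitening operator]\label{D:L}
Let $\Vs$ be a Hilbert space of functions on $Q$ and let $\Lop^\ast:\Vs\to L_2(Q)$ be unitary. Its adjoint $\Lop:L_2(Q)\to\Vs'$ is \emph{elliptic of order} $\gamma$ if, for some constant $\Lambda$,
\begin{enumerate}
\item $\Vs\subset W^\gamma(Q)$, with $\|u\|_{W^\gamma(Q)}\le\Lambda\|\Lop^\ast u\|_{L_2}$ on $\Vs$;
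\item $C_c^\infty(Q)\subset\Vs$, with $\|\Lop^\ast u\|_{L_2}\le\Lambda\|u\|_{W^\gamma(\R^d)}$ on $C_c^\infty(Q)$.
\end{enumerate}
It is \emph{periodic} if, in addition, $\Vs=W^\gamma(\T^d)$ with an equivalent norm.
\end{definition}

The space $\Vs$ encodes the boundary conditions. In dimension one, the definition covers $\Dop^n$ and every constant-coefficient operator of order $n\ge1$ with zero initial conditions. In that case, $\Vs$ consists of the $u\in W^n$ whose derivatives of order less than $n$ vanish at $1$. It also covers the Riemann--Liouville derivative $\Dop^\gamma$, for which $\Vs$ is the range of the anticausal fractional integral. In any dimension, it covers $(-\Delta)^{\gamma/2}$ with Dirichlet conditions, and the Mat\'ern operator $(1-\Delta)^{\gamma/2}$ with periodic, Dirichlet, or Neumann conditions.

The letters $c,C$ stand for positive constants that depend only on $(d,\gamma,\Lambda)$, unless we say otherwise. We write $\|\cdot\|_\ast$ for the norm of $\Vs'$, so that $\|\Lop f\|_\ast=\|f\|_{L_2}$. Since $\Vs\subset C(\overline Q)$, finite measures define elements of $\Vs'$. The \emph{$\Lop$-splines} with a finite set of knots $X\subset Q$ are the functions $\Lop^{-1}\mu$ with $\mu$ in
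\[
\mathcal S_X=\Big\{a_0\mathbf 1+\sum_{x\in X}a_x\delta_x:\ a_0,a_x\in\R\Big\}.
\]
The constant function $\mathbf 1$ is there to absorb an unknown drift.

\subsection{L\'evy Noise and the Measurement Model}
Let $w$ be a L\'evy white noise on $Q$ with triplet $(b,\tau^2,\Pi)$ \cite{UT}. We only assume that $\int\min(1,a^2)\Pi(\mathrm da)<\infty$ and that $w$ is not deterministic. For each $r>0$, the L\'evy--It\^o decomposition reads
\begin{align}\label{E:LI}
w=b_r\mathbf 1+w_r+\sum_{|a_j|>r}a_j\delta_{x_j},
\end{align}
with $b_r\in\R$ and independent terms. The $(x_j,a_j)$ form a Poisson process of intensity $\mathrm dx\,\Pi(\mathrm da)$. The noise $w_r$ is centered, and for every square-integrable Hilbert-valued $F$,
\begin{align}\label{E:iso}
\E\Big\|\int_QF\dint w_r\Big\|^2=v(r)\int_Q\|F(x)\|^2\dint x,\qquad v(r)=\tau^2+\int_{|a|\le r}a^2\,\Pi(\mathrm da).
\end{align}
The choice $F(x)=\delta_x$ shows that $w\in\Vs'$ almost surely. The \emph{generalized L\'evy process} is $s=\Lop^{-1}w\in L_2(Q)$.

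The function $\Phi(r)=v(r)/r^2+\Pi(|a|>r)$ is continuous, positive, and nonincreasing. Hence \eqref{E:N}, which is $N=\Phi(\sigma N^{H/d})$, has exactly one solution $N>0$, and $N\ge1$ if and only if $\Phi(\sigma)\ge1$.

The data are $y=s+\sigma z$, where $z$ is a standard Gaussian white noise independent of $w$. This means that we observe $\langle y,f\rangle=\langle s,f\rangle+\sigma z(f)$ for $f\in L_2(Q)$. We set
\[
\mmse=\inf_{\widehat s}\ \E\|\widehat s(y)-s\|^2_{L_2},
\]
where the infimum is over all measurable estimators. For $\mu\in\Vs'$, we abbreviate $z(\Lop^{-1}\mu)$ to $z(\mu)$. The Gaussian field $\zeta(x)=z(\delta_x)$ has Cameron--Martin space $\Vs$. Its covariance is H\"older continuous, and we always take its continuous version.

We use three standard facts on centered Gaussian processes; see \cite{Bogachev} for the first two and \cite{Royen} for the third.
\begin{enumerate}
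\item[(G1)] If $G$ is separable and its index set has covering numbers $\mathcal N(t)$ for the standard-deviation metric, then $\E\sup_x(G_x-G_{x_0})\le C\int_0^\infty\sqrt{\log\mathcal N(t)}\dint t$. If the variances are at most $R^2$, then $\sup G$ exceeds its mean by $R\sqrt{2\xi}$ with probability at most $\ee^{-\xi}$.
\item[(G2)] If $G$ is a Gaussian element of a separable Banach space, $U$ is its Cameron--Martin unit ball, and $\Pb(G\in\mathcal K)\ge\ee^{-p}$, then $\Pb\big(G\notin\mathcal K+(\sqrt{2p}+t)U\big)\le\ee^{-t^2/2}$ for $t\ge0$.
\item[(G3)] For closed symmetric convex sets, $\Pb(G\in\mathcal K_1\cap\mathcal K_2)\ge\Pb(G\in\mathcal K_1)\,\Pb(G\in\mathcal K_2)$.
\end{enumerate}

\subsection{Local Interpolation and Local Norms}
Let $m=\lceil\gamma\rceil$ and fix $0<\theta<\min(H,1)$. For a cube $B$ of side $\ell$, let $\Gamma(B)$ be the set of centers of its $m^d$ congruent subcubes, and let $I_B$ be the tensor-product polynomial interpolation on $\Gamma(B)$. Let $|u|_{\gamma,B}$ be the top-order Sobolev--Slobodeckij seminorm on $B$. The Bramble--Hilbert lemma \cite{DS}, the Sobolev embedding, and scaling show that $g=u-I_Bu$ satisfies
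\begin{align}\label{E:BH}
|g(x)|\le C\ell^H|u|_{\gamma,B},\qquad |g(x)-g(x')|\le C\ell^{H}\Big(\frac{|x-x'|}{\ell}\Big)^\theta|u|_{\gamma,B}
\end{align}
for $x,x'\in B$. Moreover, $\sum_B|u|^2_{\gamma,B}\le C\|u\|^2_\Vs$ for disjoint cubes in $Q$.

Given $n\ge1$, we divide $Q$ into $n^d$ \emph{cells} $Q_i$ of side $h=1/n$. The set $\Gamma_n=\bigcup_i\Gamma(Q_i)$ is a uniform grid of $(mn)^d$ points. We put $F_n=\operatorname{span}\{\delta_x:x\in\Gamma_n\}$. For $x\in Q_i$, let $\delta^n_x\in F_n$ be the functional $u\mapsto I_{Q_i}u(x)$, whose coefficients are bounded by $C$. By \eqref{E:BH} and \eqref{E:iso}, the measure $w_r^n=\int_Q\delta_x^n\dint w_r(x)\in F_n$ satisfies
\begin{align}\label{E:small}
\E\|w_r-w_r^n\|_\ast^2\le C\,v(r)\,h^{2H}.
\end{align}

For $\ell>0$, we define a pair of dual norms on $\R^d$ by
\[
\|u\|_\ell^2=\int(\ell^{-2}+\|\omega\|_2^2)^{\gamma}|\hat u|^2\frac{\mathrm d\omega}{(2\pi)^d},\qquad
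\|\mu\|_{\ast,\ell}^2=\int(\ell^{-2}+\|\omega\|_2^2)^{-\gamma}|\hat\mu|^2\frac{\mathrm d\omega}{(2\pi)^d}.
\]
We have $\|u(\cdot/\ell)\|_\ell=\ell^{-H}\|u\|_1$. Dually, the push-forward of $\mu$ by $x\mapsto\ell x$ has $\|\cdot\|_{\ast,\ell}$-norm $\ell^H\|\mu\|_{\ast,1}$. Also,
\begin{align}\label{E:scales}
\|\mu\|_{\ast,\ell}\le\|\mu\|_{\ast,\ell'}\le(\ell'/\ell)^\gamma\|\mu\|_{\ast,\ell}\qquad(\ell\le\ell').
\end{align}

\begin{lemma}[Localization]\label{L:loc}
Let $B_1,\dots,B_k$ be closed cubes of sides $\ell_j\le1$ whose open doubles are disjoint and contained in $Q$. The following statements hold whenever the norms involved are finite.
\begin{enumerate}
\item If $f_j$ is supported in $\frac32B_j$, then $\|\sum_jf_j\|_\Vs^2\le C\sum_j\|f_j\|^2_{\ell_j}$. In the periodic case, the cubes may lie anywhere in $\T^d$.
\item If $\mu_j$ is supported in $B_j$, there are $u_j\in\Vs$ supported in $\frac32B_j$ such that $\int u_j=0$, $\langle\mu_j,u_j\rangle=\|\mu_j\|_{\ast,\ell_j}$, and
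\[
\sum_j\langle\mu,u_j\rangle^2\le C\|\mu\|_\ast^2\qquad\text{for all }\mu\in\Vs'.
\]
\item If $\mu_i$ is supported in the closed cell $\overline{Q_i}$, then $\|\sum_i\mu_i\|^2_{\ast,h}\le C\sum_i\|\mu_i\|^2_{\ast,h}$.
\item If $\mu$ has compact support in $Q$, then $\|\mu\|_\ast\le C\|\mu\|_{\ast,1}$, and the distance in $\Vs'$ from $\mu$ to $F_n$ is at most $C\|\mu\|_{\ast,1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All cutoffs below are translates and dilates of fixed smooth functions.

\medskip\emph{Item 1}: Let $\chi_j$ equal $1$ on $\frac32B_j$ and have compact support in the open double. Consider the map $(f_j)\mapsto\sum_j\chi_jf_j$, from the $\ell_2$-sum of the spaces with norms $\|\cdot\|_{\ell_j}$ into $W^\gamma$. If the order $\gamma$ is replaced by $0$ or by $m$, it is bounded by Leibniz's rule and the disjointness of the supports. Interpolation gives the bound at order $\gamma$. The second condition of Definition \ref{D:L}, extended by mollification, transfers it to $\Vs$.

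\medskip\emph{Item 2}: Let $f_j$ be the normalized Riesz representative of $\mu_j$ for $\|\cdot\|_{\ell_j}$, with $f_j=0$ if $\mu_j=0$. Let $\chi_j$ equal $1$ near $B_j$ and be supported in $\frac32B_j$. Let $\psi_j$ have integral one and support in $\frac32B_j\setminus B_j$. The function $u_j=\chi_jf_j-(\int\chi_jf_j)\psi_j$ has the first two properties, and $\|u_j\|_{\ell_j}\le C$ by scaling. Item 1 gives $\|\sum_jc_ju_j\|_\Vs^2\le C\sum_jc_j^2$, which is the last property by duality.

\medskip\emph{Item 3}: Let $\chi_i$ equal $1$ near $\overline{Q_i}$ and be supported in $2Q_i$. Leibniz's rule and interpolation give $\sum_i\|\chi_iu\|_h^2\le C\|u\|_h^2$. Apply the Cauchy--Schwarz inequality to $\sum_i\langle\mu_i,\chi_iu\rangle$.

\medskip\emph{Item 4}: Let $\tilde u$ be the Stein extension of $u\in\Vs$ to $\R^d$. The extension operator is bounded on $L_2$ and on $W^\gamma$, so that
\[
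\|\tilde u\|_h^2\le C\big(\|u\|_\Vs^2+h^{-2\gamma}\|u\|^2_{L_2(Q)}\big).
\]
The case $h=1$ gives the first claim. If $u$ vanishes on $\Gamma_n$, summing \eqref{E:BH} over the cells gives $\|u\|_{L_2(Q)}\le Ch^\gamma\|u\|_\Vs$. The distance from $\mu$ to $F_n$ is the supremum of $\langle\mu,\tilde u\rangle$ over such $u$ of unit norm.
\end{proof}

Finally, we need the norm $J(t)=\|\delta_0-\delta_t\|_{\ast,1}$ of a dipole. It is continuous, and positive for $t\ne0$. For $|t|\le1$, its Fourier integral shows that it is of order $|t|^H$, $|t|\sqrt{\log(\ee/|t|)}$, or $|t|$, according as $H<1$, $H=1$, or $H>1$. In all three cases,
\begin{align}\label{E:dipole}
J(t')\le C\eta^\theta J(t)\qquad\text{if }|t'|\le\eta|t|,\quad |t|\le1,\quad\eta\le1.
\end{align}

\section{Splines with Free Knots}\label{S:spline}

\subsection{The Spacing Penalty}
A mere count of the knots cannot serve as a penalty in the continuum. For $\Lop=\Dop$, two knots already make the least-squares criterion unbounded below, because the normalized increments of Brownian motion are unbounded. We therefore charge extra for knots that crowd together.

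\begin{definition}[Spacing penalty]
For a set $X\subset Q$ of $k$ points, let
\[
\Delta_x=\min\Big(\min_{x'\in X\setminus\{x\}}|x-x'|,\ 2\operatorname{dist}(x,\partial Q)\Big),\qquad
\pen(X)=\sum_{x\in X}\log\frac{\ee}{k\Delta_x^d},
\]
with $\pen(\emptyset)=0$.
\end{definition}

The open cubes of side $\Delta_x$ centered at the knots are disjoint and lie in $Q$. Hence $\sum_x\Delta_x^d\le1$. Jensen's inequality and the bound $\log^+t\le t$ then give
\begin{align}\label{E:pen}
k\le\pen(X),\qquad\sum_{x\in X}\log^+\frac1{k\Delta_x^d}\le\pen(X).
\end{align}
The grid $\Gamma_n$ has $\pen(\Gamma_n)=|\Gamma_n|$. Our estimator is the spline $\widehat f$ that minimizes
\begin{align}\label{E:est}
\|f\|_{L_2}^2-2\langle y,f\rangle+\lambda\sigma^2\pen(X)\qquad\text{over all $X$ and all $f\in\Lop^{-1}\mathcal S_X$}.
\end{align}
The first two terms are the usual data term, with the infinite constant $\|y\|^2$ removed.

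\subsection{Metric Dimension}
For an integer $p\ge1$, let $\Sigma_p\subset\Vs'$ be the union of the spaces $\mathcal S_X$ with $\pen(X)\le p$. The next result says that this nonlinear set has dimension $O(p)$ at every scale. In particular, the bound does not depend on the size of the amplitudes.

\begin{proposition}[Dimension of the free-knot splines]\label{P:entropy}
The intersection of $\Sigma_p$ with any ball of radius $R$ in $\Vs'$ can be covered by $\ee^{Cp}$ balls of radius $R/2$.
\end{proposition}

\begin{proof}
\emph{Step 1: a single knot}: Let $B$ be a cube of side $\ell$, let $\mu^0=a^0\delta_{x^0}$ with $x^0\in B$, and let $T>0$. We claim that, for $0<\eta\le1$,
\begin{align}\label{E:one}
\begin{gathered}
\{a\delta_x:\ x\in B,\ \|a\delta_x-\mu^0\|_{\ast,\ell}\le T\}\\
\text{is a union of at most $(2/\eta)^C$ sets of diameter at most $\eta T$.}
\end{gathered}
\end{align}
By scaling, we take $\ell=1$. Testing against a function that equals $1$ on $B$ gives $|a-a^0|\le CT$. The triangle inequality then gives $|a^0|J(x-x^0)\le CT$. Let $x^\ast$ be a point of $\overline B$ farthest from $x^0$ among those that satisfy this last inequality, and put $t^\ast=|x^\ast-x^0|$. Consider two members of the set with $|a-a'|\le\eta T$ and $|x-x'|\le\eta t^\ast$. By \eqref{E:dipole} and the boundedness of $J$,
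\[
\|a\delta_x-a'\delta_{x'}\|_{\ast,1}\le C\eta T+C\eta^\theta(|a^0|+CT)J(x^\ast-x^0)\le C\eta^\theta T.
\]
The range of $(a,x)$ splits into $C\eta^{-d-1}$ such pieces. The claim follows by a change of $\eta$.

\medskip\emph{Step 2: dyadic charts}: Let $n$ be the smallest power of $2$ with $n^d\ge p$, and let $h=1/n$. Suppose that $\pen(X)\le p$ and $|X|=k$, so that $h\le k^{-1/d}$. To the $j$th knot $x$, attach the largest half-open dyadic cube $B_j\ni x$ of side $\ell_j\le\min(h,\Delta_x/4)$. The doubles of these cubes are disjoint and lie in $Q$. By \eqref{E:pen},
\begin{align}\label{E:logs}
\sum_j\log(h/\ell_j)\le Cp.
\end{align}
Give the weight $(\ell/h)^{d+1}$ to each dyadic cube of side $\ell\le h$. These weights add up to $2n^d$. Hence the products of the weights, summed over all finite families of such cubes, add up to at most $\exp(2n^d)$. A family that satisfies \eqref{E:logs} has a product at least $\ee^{-Cp}$. There are thus at most $\ee^{Cp}$ possible families.

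We fix one of them, with $k\ge1$, since the case $k=0$ is trivial. It suffices to cover the set $\mathcal U$ of those elements of the ball that have the form $\mu=a_0\mathbf 1+\sum_j\mu_j$, with $\mu_j$ a multiple of a Dirac mass in $B_j$.

\medskip\emph{Step 3: allocation of the radius}: Choose $\mu^0\in\mathcal U$. For $\mu\in\mathcal U$, apply Item 2 of Lemma \ref{L:loc} to the differences $\mu_j-\mu_j^0$. The dual functions annihilate $\mathbf 1$, so that
\[
\sum_j\|\mu_j-\mu^0_j\|^2_{\ast,\ell_j}\le C\|\mu-\mu^0\|_\ast^2\le CR^2.
\]
Put $t=R/\sqrt k$, and let $q_j$ be the least positive integer with $\|\mu_j-\mu^0_j\|_{\ast,\ell_j}\le q_jt$. The Cauchy--Schwarz inequality gives $\sum_jq_j\le Ck$, which leaves at most $2^{Ck}$ possible vectors $(q_j)$.

For each such vector, we use \eqref{E:one} to split the range of $\mu_j$ into sets of diameter $\eta t(\ell_j/h)^{\gamma+d/2}$, where $\eta$ is a small constant. By \eqref{E:logs}, the number of resulting product classes is at most
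\[
\prod_j\Big(\frac{2q_j}{\eta}\,(h/\ell_j)^{\gamma+d/2}\Big)^C\le(2/\eta)^{Cp}.
\]

\medskip\emph{Step 4: diameter of a class}: Let $\mu,\mu'$ be in the same class. By Item 3 of Lemma \ref{L:loc} and \eqref{E:scales},
\[
\Big\|\sum_j(\mu_j-\mu_j')\Big\|^2_{\ast,h}\le C\eta^2t^2\sum_i\Big(\sum_{j:\,B_j\subset Q_i}(\ell_j/h)^{d/2}\Big)^2\le C\eta^2t^2k=C\eta^2R^2.
\]
Here we take the cells half-open, and use the Cauchy--Schwarz inequality together with $\sum_{B_j\subset Q_i}(\ell_j/h)^d\le1$. By Item 4, a suitable $\eta$ makes the distance from $\mu-\mu'$ to $F=F_n+\R\mathbf 1$ at most $R/4$. The space $F$ has dimension at most $Cp$. The orthogonal projection of the ball onto $F$ therefore splits into $\ee^{Cp}$ sets of diameter $R/4$. Refining the classes accordingly divides $\mathcal U$ into $\ee^{Cp}$ sets of diameter at most $R/2$.
\end{proof}

\subsection{An Oracle Inequality Without Logarithms}

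\begin{theorem}[Oracle inequality]\label{T:oracle}
There is a constant $\lambda_0=\lambda_0(d,\gamma,\Lambda)$ with the following property. For $\lambda\ge\lambda_0$ and every deterministic $s\in L_2(Q)$, the criterion \eqref{E:est} almost surely has a minimizer, and any measurable choice $\widehat f$ satisfies
\[
\E\|\widehat f-s\|^2_{L_2}\le\inf_{X,\ f\in\Lop^{-1}\mathcal S_X}\Big(3\|f-s\|^2_{L_2}+2\lambda\sigma^2\pen(X)\Big)+C\sigma^2.
\]
\end{theorem}

\begin{proof}
By homogeneity, we take $\sigma=1$. We put $w=\Lop s$ and fix $\mu^0\in\mathcal S_{X^0}$.

\medskip\emph{Control of the noise}: By iteration of Proposition \ref{P:entropy}, the set $\{\mu\in\Sigma_p:\|\mu-\mu^0\|_\ast\le R\}$ is covered by $\ee^{Cpi}$ balls of radius $2^{-i}R$. By (G1), the supremum of $z(\mu-\mu^0)$ over this set has mean at most $CR\sqrt p$. We apply the concentration bound of (G1) with $R=2^i$ and deviation parameter $p+i+\xi$, for all integers $p\ge1$ and $i\ge0$. With probability at least $1-\ee^{-\xi}$,
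\[
z(\mu-\mu^0)\le C\,2^i\sqrt{p+i+\xi}\qquad\text{whenever }\mu\in\Sigma_p,\ \|\mu-\mu^0\|_\ast\le2^i.
\]
Given $X$ and $\mu\in\mathcal S_X$, take the least admissible $p$ and $i$. Then $p\le\pen(X)+1$ and $2^i\le1+2\|\mu-\mu^0\|_\ast$. Since $2^i\sqrt i=o(4^i)$, Young's inequality gives a constant $C_1$ such that
\begin{align}\label{E:noise}
2z(\mu-\mu^0)\le\tfrac14\|\mu-\mu^0\|_\ast^2+C_1\big(\pen(X)+1+\xi\big).
\end{align}

\medskip\emph{Comparison of the criteria}: Let $\lambda_0=2C_1$. By \eqref{E:noise}, the value of \eqref{E:est} at $(\mu,X)$, minus its value at $(\mu^0,X^0)$, is at least
\[
\tfrac12\|\mu-w\|_\ast^2+\tfrac\lambda2\pen(X)-\tfrac32\|\mu^0-w\|^2_\ast-\lambda\pen(X^0)-C_1(1+\xi).
\]
Minimizing sequences therefore have a bounded penalty. By \eqref{E:pen}, their knots stay in a finite union of compact sets of configurations of distinct interior points. On these sets, the generators of $\mathcal S_X$ are linearly independent and $\zeta$ is continuous, so that the minimum over $\mathcal S_X$ is continuous in $X$. A minimizer thus exists, and it can be selected measurably. At a minimizer, the displayed quantity is nonpositive. Integration of the tail bound in $\xi$ completes the proof.
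\end{proof}

\section{Splines as Near-MMSE Estimators}\label{S:mmse}

\begin{theorem}[Optimality of free-knot splines]\label{T:main}
Assume that
\begin{itemize}
\item $\Lop$ is elliptic of order $\gamma>d/2$;
\item $s=\Lop^{-1}w$, where $w$ is any nondeterministic L\'evy white noise;
\item $\widehat f$ minimizes \eqref{E:est} with $\lambda=\lambda_0$, for the data $y=s+\sigma z$.
\end{itemize}
If the solution $N$ of \eqref{E:N} satisfies $N\ge1$, then
\[
c\,\sigma^2N\le\mmse\le\E\|\widehat f-s\|^2_{L_2}\le C\sigma^2N.
\]
If $N<1$, then $\E\|\widehat f-s\|^2_{L_2}\le C\sigma^2$. The constants depend only on $(d,\gamma,\Lambda)$.
\end{theorem}

The condition $N\ge1$ holds for all small $\sigma$, unless $w$ is a compound-Poisson noise with at most one expected jump, plus a drift. A fixed $\lambda>\lambda_0$ only changes $C$. Table \ref{Tab} gives some examples. For an $\alpha$-stable L\'evy process ($\Lop=\Dop$), the MMSE is of order $\sigma^{4/(2+\alpha)}$.

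\begin{table}[t]
\caption{Orders of magnitude given by Theorem \ref{T:main} as $r,\sigma\to0$.}\label{Tab}
\centering\vspace{1ex}
\begin{tabular}{lll}
\hline\\[-2ex]
Innovation & $\Phi(r)$ & MMSE\\[0.5ex]
\hline\\[-2ex]
any noise with $\tau>0$ & $r^{-2}$ & $\sigma^{2-d/\gamma}$\\
$\alpha$-stable & $r^{-\alpha}$ & $\sigma^{2-\alpha d/(d+\alpha H)}$\\
Laplace or gamma & $\log(1/r)$ & $\sigma^2\log(1/\sigma)$\\
compound Poisson with $\Pi(\R)>1$ & $\Pi(\R)$ & $\sigma^2\,\Pi(\R)$\\[0.5ex]
\hline
\end{tabular}
\end{table}

\subsection{Risk of the Spline}
The comparison spline has a grid of knots for the small jumps and one knot for each large jump.

\begin{proof}[Proof of the upper bounds in Theorem \ref{T:main}]
Let $n=\lceil N^{1/d}\rceil$ and $r=\sigma n^H$, so that $\Phi(r)\le N\le n^d$. With the notation of \eqref{E:LI}, put
\[
X=\Gamma_n\cup\{x_j:|a_j|>r\},\qquad\mu=b_r\mathbf 1+w_r^n+\sum_{|a_j|>r}a_j\delta_{x_j}\in\mathcal S_X.
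\]
By \eqref{E:small}, $\E\|\mu-w\|_\ast^2\le C\sigma^2v(r)/r^2\le C\sigma^2N$.

Condition on $k=|X|$. The knots outside the grid are then independent and uniform, and the spacing of the grid is at least $k^{-1/d}$. A knot $x$ can have $\Delta_x\le\varrho<k^{-1/d}$ in only two ways. Either it belongs to a pair at distance at most $\varrho$ that contains a random knot, or it is random and within $\varrho/2$ of $\partial Q$. The probability of this is at most $k(2\varrho)^d+d\varrho$. Hence
\[
\Pb(k\Delta_x^d\le t\mid k)\le2^dt+d\,t^{1/d}\qquad(0<t<1).
\]
Integration against $\mathrm dt/t$ gives $\E\{\pen(X)\mid k\}\le Ck$. Finally, $\E k\le(mn)^d+\Phi(r)\le C(N+1)$. Theorem \ref{T:oracle}, applied conditionally on $w$, bounds the risk by $C\sigma^2(N+1)$.
\end{proof}

\subsection{A Lower Bound for All Estimators}
We follow the hypercube method of Assouad, but the hypercube must be found inside the given prior. The next lemma provides one coordinate of it. A very large jump is displaced by a very small amount, so that the size of the perturbation does not depend on the law.

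\begin{lemma}[A hidden sign]\label{L:sign}
Let $w$ be a L\'evy noise on the unit cube with $\Phi(1)\ge2^{-d}$. Then $w$ has the law of $w^0+\varepsilon\nu$, where $\varepsilon$ is a fair sign independent of $(w^0,\nu)$, and where $\nu$ is supported in the closed cube. Moreover, either $\nu=0$ or $c\le\|\nu\|_{\ast,1}\le C$, and $\Pb(\nu\ne0)\ge c$.
\end{lemma}

\begin{proof}
Put $\beta=2^{-d-1}$. At least one of $v(1)$ and $\Pi(|a|>1)$ is at least $\beta$. In each case, we split off an independent summand $w'$ of $w$ by scaling down part of the triplet, and we include the other summand in $w^0$. On any unfavorable event that is independent of the sign, we put the whole noise in $w^0$, set $\nu=0$, and draw a new sign.

\medskip\emph{Small jumps}: If $v(1)\ge\beta$, take $w'$ centered, with jumps bounded by $1$ and with variance $\beta$ per unit volume. Let $w''$ be an independent copy. Then $w'$ has the law of $\frac12(w'+w'')+\varepsilon\nu$ with $\nu=\frac12(w'-w'')$. By \eqref{E:iso}, $\E\|\nu\|^2_{\ast,1}=\frac\beta2\|\delta_0\|^2_{\ast,1}$. The fourth cumulant of $w'$ is at most $\beta$, so that
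\[
\E\|w'\|_{\ast,1}^4\le(\beta+3\beta^2)\|\delta_0\|_{\ast,1}^4.
\]
The Paley--Zygmund and Markov inequalities give $\Pb(c\le\|\nu\|_{\ast,1}\le C)\ge c$.

\medskip\emph{Large jumps}: If $\Pi(|a|>1)\ge\beta$, take $w'$ compound Poisson of rate $\beta$, with jumps larger than $1$ in modulus. With probability $\beta\ee^{-\beta}$, we have $w'=a\delta_x$, with $x$ uniform and independent of $a$. Let $e_1$ be the first coordinate vector. Let $t\in(0,\frac12]$ be the least solution of $|a|J(te_1)=J(e_1/2)$, which exists by continuity. The $\lfloor1/(2t)\rfloor$ consecutive intervals of length $2t$ that start at $0$ cover at least half of $(0,1)$. Suppose that the first coordinate of $x$ is in one of them. Then $x\in\{x',x'+te_1\}$, where the first coordinate of $x'$ is in the left half of that interval. Given $(a,x')$, the two values are equally likely. We may thus take $\nu=\frac a2(\delta_{x'}-\delta_{x'+te_1})$, whose norm is $\frac12J(e_1/2)$.
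\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:main}]
Let $n=\lfloor N^{1/d}\rfloor\ge1$, $h=1/n$, and $r=\kappa\sigma n^H$, where $\kappa\in(0,1]$ will be chosen at the end. Then $\Phi(r)\ge N\ge n^d$. No constant below depends on $\kappa$.

\medskip\emph{Step 1: the hypercube}: Let $B_i=\frac12\overline{Q_i}$. Map the restriction of $w$ to $B_i$ onto the unit cube and divide it by $r$. The result is a L\'evy noise whose function $\Phi$ takes the value $(h/2)^d\Phi(r)\ge2^{-d}$ at $1$. We apply Lemma \ref{L:sign} independently in every $B_i$, and scale back. This realizes the noise as
\[
w=w^0+\sum_{i\in A}\varepsilon_i\nu_i,\qquad c\kappa\sigma\le\|\nu_i\|_{\ast,h/2}\le C\kappa\sigma,\qquad\E|A|\ge c_0n^d,
\]
where $A=\{i:\nu_i\ne0\}$, where $\nu_i$ is supported in $B_i$, and where $c_0>0$ depends only on $(d,\gamma)$. We reveal $w^0$ and all the $\nu_i$ to the estimator, which can only decrease the MMSE, and we condition on them. The $\varepsilon_i$ remain independent fair signs.

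\medskip\emph{Step 2: information in the data}: Define $S:\R^A\to\Vs'$ by $S\mathbf c=\sum_ic_i\nu_i$. Items 3 and 4 of Lemma \ref{L:loc} and \eqref{E:scales} give $\|S\|\le C\kappa\sigma n^\gamma$ and
\[
\operatorname{dist}(S\mathbf c,F_{n'})\le C\kappa\sigma(n/n')^\gamma\|\mathbf c\|_2\qquad(1\le n'\le n).
\]
Since $\dim F_{n'}=(mn')^d$, the $k$th singular value of $S$ is at most $C\kappa\sigma(n^d/k)^{\gamma/d}$ for $k\le|A|\le n^d$. The data reduce to $S\boldsymbol\varepsilon$ plus white noise on the range of $S$. Gaussian vectors maximize the entropy for a given covariance, so that the mutual information satisfies
\[
I(\boldsymbol\varepsilon;y)\le\tfrac12\log\det\big(\mathrm{Id}+\sigma^{-2}S^\ast S\big)\le n^d\,\Omega(\kappa),
\]
where
\[
\Omega(\kappa)=\tfrac12\int_0^1\log\big(1+C\kappa^2t^{-2\gamma/d}\big)\dint t\longrightarrow0\qquad(\kappa\to0).
\]

\medskip\emph{Step 3: from information to error}: Pinsker's inequality gives
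\[
\E\operatorname{Var}(\varepsilon_i\mid y)=1-\E\{\E(\varepsilon_i\mid y)^2\}\ge1-2I(\varepsilon_i;y).
\]
By independence of the signs, $\sum_iI(\varepsilon_i;y)\le I(\boldsymbol\varepsilon;y)$. Let $u_i$ be the dual functions of the $\nu_i$ in Lemma \ref{L:loc}. For any estimator $\widehat s$, put $\widehat\varepsilon_i=\langle\Lop\widehat s-w^0,u_i\rangle/\|\nu_i\|_{\ast,h/2}$. Then
\[
C\|\widehat s-s\|_{L_2}^2\ge\sum_{i\in A}\langle\Lop\widehat s-w,u_i\rangle^2\ge c\kappa^2\sigma^2\sum_{i\in A}(\widehat\varepsilon_i-\varepsilon_i)^2.
\]
We take expectations and remove the conditioning, which gives
\[
\mmse\ge c\kappa^2\sigma^2n^d\big(c_0-2\Omega(\kappa)\big).
\]
It remains to fix $\kappa$ with $\Omega(\kappa)\le c_0/4$ and to note that $n^d\ge2^{-d}N$.
\end{proof}

\section{Convex Regularization}\label{S:convex}
With the order of the MMSE in hand, we can assess the two classical convex regularizers.

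\subsection{Quadratic Splines}
If $w$ has a finite variance $v_\infty$, the best affine estimator is the smoothing spline with parameter $\sigma^2/v_\infty$, centered at the mean of $s$.

\begin{corollary}[Optimality of smoothing splines]
Let $v_\infty<\infty$. As $\sigma\to0$, the ratio of the risk of the best affine estimator to the MMSE stays bounded if $\tau>0$, and tends to infinity if $\tau=0$.
\end{corollary}

\begin{proof}
The risk of an affine estimator depends only on the first two moments. Its minimum is therefore the MMSE for a Gaussian noise of variance $v_\infty$, which is of order $\sigma^{2-d/\gamma}$ by Theorem \ref{T:main}. For the actual noise, $r=\sigma N^{H/d}$ tends to $0$, because $N=\Phi(r)$ is bounded when $r$ is bounded away from $0$. Hence $\sigma^2N^{2\gamma/d}=r^2\Phi(r)\to\tau^2$ by dominated convergence. This means that $\sigma^{d/\gamma}N\to\tau^{d/\gamma}$, and Theorem \ref{T:main} applies again.
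\end{proof}

\subsection{Generalized Total Variation}
From now on, $\Lop$ is periodic, and constants may also depend on $\alpha$ and on the norm equivalence in Definition \ref{D:L}. Let $K:\Vs'\to\Vs$ be the Riesz map, and let $\|\cdot\|_\Ms$ be the total-variation norm of measures on $\T^d$. The gTV estimator is $f_\lambda=\Lop^{-1}\widehat\mu$, where $\widehat\mu$ minimizes
\begin{align}\label{E:TV}
\tfrac12\|\mu\|_\ast^2-\langle\mu,Kw+\sigma\zeta\rangle+\lambda\|\mu\|_\Ms
\end{align}
over the finite measures. The middle term is $\langle y,\Lop^{-1}\mu\rangle$. The continuous function $\sigma\zeta$ is within $\lambda/2$ of an element of $\Vs$ in the uniform norm, which makes \eqref{E:TV} coercive. It is also strictly convex and weak-$\ast$ lower semicontinuous, so that $\widehat\mu$ exists and is unique. The optimality conditions are
\begin{align}\label{E:KKT}
\eta:=\sigma\zeta-K(\widehat\mu-w),\qquad\|\eta\|_\infty\le\lambda,\qquad\langle\widehat\mu,\eta\rangle=\lambda\|\widehat\mu\|_\Ms.
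\end{align}

\begin{theorem}[Phase transition of gTV]\label{T:TV}
Let $\Lop$ be periodic, and let $w$ be the symmetric $\alpha$-stable noise with $b=\tau=0$ and $\Pi(\mathrm da)=|a|^{-1-\alpha}\mathrm da$, where $0<\alpha<2$. Put $\alpha_{\rm c}=(\gamma-d)/(2\gamma-d)$.
\begin{enumerate}
\item If $\alpha>\alpha_{\rm c}$, $N\ge1$, and $\lambda=\sigma N^{-H/d}$, then $\E\|f_\lambda-s\|^2_{L_2}\le C\mmse$.
\item If $\alpha\le\alpha_{\rm c}$, then $\E\|f_\lambda-s\|^2_{L_2}=\infty$ for all fixed $\sigma,\lambda>0$.
\end{enumerate}
\end{theorem}

Thus, gTV is optimal for every $\alpha$ when $\gamma\le d$, and for every order when $\alpha\ge\frac12$. For a second-order operator on the circle, the threshold is $\frac13$. In the proof, we use the equivalence
\begin{align}\label{E:crit}
\alpha>\alpha_{\rm c}\quad\Longleftrightarrow\quad2\alpha+\frac d{2H}>1.
\end{align}
The first lemma bounds the error in terms of an approximate solution of \eqref{E:KKT}.

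\begin{lemma}[Certificates]\label{L:cert}
Let $\mu$ be a finite measure, and let $\eta'=\sigma\zeta+u$ with $u\in\Vs$ and $\|\eta'\|_\infty\le\lambda$. Put $G=\lambda\|\mu\|_\Ms-\langle\mu,\eta'\rangle$. Then
\[
\|\widehat\mu-w\|_\ast^2\le2G+3\|u\|_\Vs^2+3\|\mu-w\|^2_\ast.
\]
\end{lemma}

\begin{proof}
By \eqref{E:KKT}, $\langle\widehat\mu,\eta-\eta'\rangle\ge0$ and $\langle\mu,\eta'-\eta\rangle\ge-G$. With $e=\widehat\mu-w$, we have $\eta-\eta'=-Ke-u$. The sum of the two inequalities is therefore $\langle e+w-\mu,Ke+u\rangle\le G$. Expand and use the Cauchy--Schwarz and Young inequalities.
\end{proof}

The second lemma gives the cost of confining the noise to a tube of variable width. For Brownian motion and a constant width, this is the taut-string problem of \cite{LS}.

\begin{lemma}[Confinement of the noise]\label{L:tube}
For every finite family $\mathcal B$ of cubes of $\T^d$ with sides $\ell_B\le1$,
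\[
\E\inf\big\{\|u\|^2_\Vs:\ |\zeta+u|\le(\ell_B/2)^H\text{ on every }B\in\mathcal B\big\}\le C|\mathcal B|.
\]
\end{lemma}

\begin{proof}
Let $\Vs_0\subset\Vs$ consist of the functions that vanish on $\bigcup_B\Gamma(B)$. The orthogonal splitting of $\Vs$ gives $\zeta=\zeta_1+\zeta_0$. Here, $\zeta_1\in\Vs$ with $\E\|\zeta_1\|_\Vs^2\le m^d|\mathcal B|$, and $\zeta_0$ has Cameron--Martin space $\Vs_0$. Since $I_Bu=0$ on $\Vs_0$, \eqref{E:BH} bounds the standard deviation of $\zeta_0(x)-\zeta_0(x')$ by $C\ell_B^H(|x-x'|/\ell_B)^\theta$ on $B$. Also, $\zeta_0$ vanishes on $\Gamma(B)$. By (G1), $\E\sup_B|\zeta_0|\le C_2\ell_B^H$.

By Markov's inequality and (G3), the event that $\sup_B|\zeta_0|\le2C_2\ell_B^H$ for all $B$ has probability at least $2^{-|\mathcal B|}$. By (G2), $\zeta_0$ can be moved into this set by an element of $\Vs_0$ whose squared norm has mean at most $C|\mathcal B|$. After the subtraction of $\zeta_1$, this proves the lemma with $2C_2\ell_B^H$ in place of $(\ell_B/2)^H$. To obtain the stated width, first divide each cube into a sufficiently large constant number of subcubes.
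\end{proof}

\begin{proof}[Proof of Theorem \ref{T:TV}, Item 1]
Let $n=\lceil N^{1/d}\rceil$, $h=1/n$, and $r=\sigma n^H$. Then $\Phi(r)\le n^d$ and $\sigma h^H\le\lambda\le2^H\sigma h^H$, so that $\lambda r\le C\sigma^2$. By symmetry, $b_r=0$. We apply Lemma \ref{L:cert} to $\mu=w_r^n+\sum_{|a_j|>r}a_j\delta_{x_j}$.

\medskip\emph{Step 1: small jumps}: By \eqref{E:small}, $\E\|\mu-w\|_\ast^2\le C\sigma^2n^d$. Each of the $(mn)^d$ coefficients of $w_r^n$ has variance at most $Cv(r)h^d\le Cr^2$. The contribution of $w_r^n$ to $G$ is at most $2\lambda\|w_r^n\|_\Ms$, and its mean is therefore at most $C\sigma^2n^d$.

\medskip\emph{Step 2: selection of the large jumps}: Put $M_j=|a_j|/r$. The points $(x_j,M_j)$ with $M_j>1$ form a Poisson process whose intensity is at most $Cn^dM^{-1-\alpha}\dint x\dint M$. We call $j$ \emph{masked} if there is an $i\ne j$ with
\[
M_i\ge M_j\qquad\text{and}\qquad|x_i-x_j|\le hM_j^{-1/(2H)}.
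\]
Let $\mathcal G$ be the set of the other large jumps. For $j\in\mathcal G$, let $\ell_j$ be the minimum of $h$ and of the distance from $x_j$ to the other points of $\mathcal G$. Let $k_j=\lceil H^{-1}\log_2M_j\rceil$. For $0\le k<k_j$, let $B_{j,k}$ be the open cube of side $2^{-k}\ell_j$ centered at $x_j$. The cubes $B_{j,0}$ are disjoint.

\medskip\emph{Step 3: the certificate}: Let $\chi$ be smooth and supported in $[-\frac14,\frac14]^d$, with $0\le\chi\le1=\chi(0)$. Define
\[
\eta_0(x)=\lambda\sum_{j\in\mathcal G}\sgn(a_j)\sum_{k=0}^{k_j-1}\big(2^{-kH}-2^{-(k+1)H}\big)\,\chi\Big(\frac{x-x_j}{2^{-k}\ell_j}\Big).
\]
Each term of the inner sum has $\|\cdot\|_{\ell_j/2}$-norm at most $C\ell_j^{-H}$. By Item 1 of Lemma \ref{L:loc},
\[
\|\eta_0\|_\Vs^2\le C\sigma^2Z,\qquad Z=\sum_{j\in\mathcal G}k_j^2\,(h/\ell_j)^{2H}.
\]
Conditionally on $w$, we apply Lemma \ref{L:tube} to the family made of the cells and the cubes $B_{j,k}$, which has at most $n^d+Z$ members. For any $u'$ that is admissible in that lemma, $g=\sigma(\zeta+u')$ satisfies $|g|\le\lambda$ everywhere and $|g|\le\lambda2^{-(k+1)H}$ on $B_{j,k}$.

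Let $\eta'=\eta_0+g$. If $B_{j,k}$ is the smallest of these cubes that contains $x$, then $|\eta_0(x)|\le\lambda(1-2^{-(k+1)H})$. Outside the cubes, $\eta_0=0$. Hence $\|\eta'\|_\infty\le\lambda$. At a selected jump,
\[
\sgn(a_j)\,\eta'(x_j)\ge\lambda(1-2\cdot2^{-k_jH})\ge\lambda(1-2/M_j).
\]
Such a jump contributes at most $2\lambda r\le C\sigma^2$ to $G$, and a masked jump contributes at most $2\lambda|a_j|\le C\sigma^2M_j$. We apply Lemma \ref{L:cert} with $u=\eta_0+\sigma u'$ and take the infimum over $u'$. This gives
\begin{align}\label{E:TVbound}
\E\|f_\lambda-s\|_{L_2}^2\le C\sigma^2\Big(n^d+\E\sum_{j\text{ masked}}M_j+\E Z\Big).
\end{align}

\medskip\emph{Step 4: Poisson integrals}: A jump of size $M$ is masked with probability at most $CM^{-\alpha-d/(2H)}$. By the Mecke formula and \eqref{E:crit},
\[
\E\sum_{j\text{ masked}}M_j\le Cn^d\int_1^\infty M^{-2\alpha-d/(2H)}\dint M\le Cn^d.
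\]
The terms of $Z$ with $\ell_j=h$ have a total mean at most $Cn^d$, since $k_j\le C\log(\ee M_j)$. Each remaining term comes from a pair in $\mathcal G$ at a distance $ht<h$, with sizes $M\le M'$. The smaller jump is not masked, so that $t>M^{-1/(2H)}$. The total mean of these terms is at most
\begin{multline*}
Cn^d\int_1^\infty\frac{\mathrm dM}{M^{1+\alpha}}\int_M^\infty\frac{\log^2(\ee M')}{M'^{\,1+\alpha}}\dint M'\int_{M^{-1/(2H)}}^1t^{d-1-2H}\dint t\\
\le Cn^d\int_1^\infty\frac{\log^3(\ee M)}{M^{1+2\alpha}}\max\big(1,M^{1-d/(2H)}\big)\dint M.
\end{multline*}
The last integral is finite by \eqref{E:crit}. Thus, \eqref{E:TVbound} is at most $C\sigma^2N$, and the lower bound of Theorem \ref{T:main} completes the proof.
\end{proof}

The obstruction below the threshold is a close pair of large jumps with opposite signs. Such a pair forces $\eta$ to move from $\lambda$ to $-\lambda$ over a short distance.

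\begin{proof}[Proof of Theorem \ref{T:TV}, Item 2]
In this proof, constants may depend on $\sigma$ and $\lambda$ as well. Since $\alpha\le\alpha_{\rm c}<\frac12$, the noise $w=\sum_ja_j\delta_{x_j}$ is a finite measure. Let $q\ge8$ be an integer to be fixed, let $n$ be large, and put $\ell=1/(qn)$ and $M=\ell^{-2H}$. In the middle of each cell $Q_i$, place two cubes $B_i^\pm$ of side $\ell$, with centers at distance $3\ell$.

\medskip\emph{The rare events}: Let $A_i$ be the event on which
\begin{itemize}
\item exactly two jumps exceed $M$ in modulus, a positive one in $B_i^+$ and a negative one in $B_i^-$;
\item the moduli of all the other jumps add up to at most $M/2$.
\end{itemize}
These events are disjoint. The sum of the moduli of the jumps with $|a_j|\le M$ has mean $CM^{1-\alpha}=o(M)$. Hence $\Pb(A_i)\ge c(\ell^dM^{-\alpha})^2$ for large $n$. Let $A$ be the event that $\sigma\zeta$ oscillates by at most $\lambda/4$ on every cell. It is independent of $w$, and $\Pb(A)\ge\frac12$ for large $n$ by continuity.

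\medskip\emph{The error on these events}: Let $e=\widehat\mu-w$. We claim that $\|e\|_\ast>c_1\ell^{-H}$ on $A\cap A_i$, for a small $c_1>0$ that does not depend on $n$. Suppose otherwise. Take a smooth $\psi$ with $0\le\psi\le1$, equal to $1$ on $B_i^+$, supported in $2B_i^+$, and with $\|\psi\|_\Vs\le C\ell^{-H}$. Then
\[
\langle\widehat\mu,\psi\rangle\ge M/2-Cc_1\ell^{-2H}>0.
\]
The positive part of $\widehat\mu$ thus charges $2B_i^+$, and \eqref{E:KKT} gives a point $x^+\in2B_i^+$ with $\eta(x^+)=\lambda$. In the same way, $\eta(x^-)=-\lambda$ at some $x^-\in2B_i^-$. Note that $|x^+-x^-|\le5\ell$.

By \eqref{E:BH}, the function $Ke$ is within $Cq^Hc_1$ of the polynomial $I_{Q_i}Ke$ on $Q_i$. If $Cq^Hc_1\le\lambda/4$, then $\eta$ is within $\lambda/2$ of a polynomial $P$ of degree less than $m$ in each variable. This polynomial satisfies $|P|\le3\lambda/2$ on $Q_i$ and $P(x^+)-P(x^-)\ge\lambda$. But Markov's inequality for polynomials on a cube of side $q\ell$ gives $|P(x^+)-P(x^-)|\le C(d,m)\lambda/q$. We obtain a contradiction by first choosing $q>C(d,m)$, and then $c_1$ small.

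\medskip\emph{Divergence of the mean}: Summing over the $n^d$ cells, we find that
\[
\Pb\big(\|e\|_\ast^2>c_1^2M\big)\ge c\,\ell^{d}M^{-2\alpha}=c\,M^{-2\alpha-d/(2H)}\ge c/M,
\]
where the last step is \eqref{E:crit}. This holds along a sequence $M\to\infty$, which is impossible for an integrable random variable.
\end{proof}

\section{Conclusion}
The operator $\Lop$ alone determines a spline estimator that is near-optimal for all the L\'evy processes that it whitens. The law of the innovation sets the value of the error, through the single number $N$, but it is not needed to build the estimator. Quadratic regularization and gTV match this performance on parts of the family, which Section \ref{S:convex} delimits for noises of finite variance and for symmetric stable noises, respectively.

The correspondence is weaker than the Gaussian one of \cite{KW,Unser} in three respects. It holds up to a constant factor, and we have not optimized that factor. It concerns data in the continuum, rather than an arbitrary finite set of measurements. For a forward operator $\mathrm A$ such that $\Lop\mathrm A^{-1}$ is elliptic, it applies to the prediction error $\|\mathrm A(\widehat s-s)\|_{L_2}$ only. Finally, \eqref{E:est} is not convex, and we make no claim on the cost of its minimization. Theorem \ref{T:TV} shows that, for periodic stable processes above the threshold, a convex program already attains the optimal order.

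\end{document}
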